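# A support-function proof of Andersson's theorem on CMC foliations of simplicial flat spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson proved that in a simplicial flat spacetime of dimension $n+1\ge 3$, the marked length spectra of the constant mean curvature (CMC) hypersurfaces converge at the initial singularity to the spectrum of the dual tree. We prove this, together with the corresponding Gromov convergence, by one application of the second derivative test to a support function. The proof works on a single hypersurface, does not use its convexity, and gives explicit error bounds.

## 1. Introduction

### The theorem

Let $\mathbb H^n\subset\mathbb R^{n,1}$ be the future unit hyperboloid, $n\ge2$, and let $M=\mathbb H^n/\Gamma$ be a closed hyperbolic manifold. Fix finitely many disjoint, closed, embedded, totally geodesic hypersurfaces of $M$, each with a positive weight. Let $\ell_*$ be the least weight.

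The lifts of these hypersurfaces form a locally finite family of disjoint hyperplanes of $\mathbb H^n$, called *walls*. The closures of the complementary regions are called *chambers*. The *dual tree* $\mathcal T$ has a vertex $v_C$ for each chamber $C$ and an edge $E_W$ for each wall $W$. This edge joins the two chambers adjacent to $W$, and its length is the weight of $W$.

Cutting $\mathbb H^n$ along each wall $W$ and inserting $W\times E_W$ gives
$$
G=\bigcup_C \bigl(C\times\{v_C\}\bigr)\ \cup\ \bigcup_W \bigl(W\times E_W\bigr)\ \subset\ \mathbb H^n\times\mathcal T .
$$
The *simplicial spacetime* of [2] is $V=\widetilde V/\Gamma$, where $\widetilde V=(0,\infty)\times G$ has points $(\rho,x,a)$ and the flat metric
$$
-d\rho^2+\rho^2|dx|^2+|da|^2. \tag{1}
$$
Over a vertex of $\mathcal T$ this is a piece of the Lorentz cone. Over an edge it is an inserted wedge.

The spacetime $V$ is foliated by compact spacelike Cauchy hypersurfaces $M_\tau$ of constant mean curvature $\tau\in(-\infty,0)$; see [1]. The convention is that a level set of $\rho$ in the Lorentz cone has $\tau=-n/\rho$. Let $d_\tau$ be the intrinsic distance on the lift $\widetilde M_\tau\subset\widetilde V$. For $\gamma\in\Gamma\setminus\{1\}$, the marked spectra are
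$$
\ell_{M_\tau}(\gamma)=\inf_p d_\tau(p,\gamma p),\qquad
s_{\mathcal T}(\gamma)=\inf_a d_{\mathcal T}(a,\gamma a),\qquad
\ell_M(\gamma)=\inf_x d_{\mathbb H}(x,\gamma x).
$$

**Theorem.** *Let $M_\tau\subset V$ be a compact spacelike Cauchy hypersurface of constant mean curvature $\tau<0$, and put $\varepsilon=n/|\tau|$. For all $p=(\rho,x,a)$ and $p'=(\rho',x',a')$ in $\widetilde M_\tau$,*
$$
\Bigl(1-\frac{2\varepsilon}{\ell_*}\Bigr)d_{\mathcal T}(a,a')-4\varepsilon
\ \le\ d_\tau(p,p')\ \le\ d_{\mathcal T}(a,a')+\varepsilon\, d_{\mathbb H}(x,x'). \tag{2}
$$
*For all $\gamma\in\Gamma\setminus\{1\}$,*
$$
\Bigl(1-\frac{2\varepsilon}{\ell_*}\Bigr)s_{\mathcal T}(\gamma)-4\varepsilon
\ \le\ \ell_{M_\tau}(\gamma)\ \le\ s_{\mathcal T}(\gamma)+\varepsilon\,\ell_M(\gamma). \tag{3}
$$
*In particular, as $\tau\to-\infty$, we have $\ell_{M_\tau}\to s_{\mathcal T}$, and $\widetilde M_\tau\to\mathcal T$ in the equivariant Gromov topology.*

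The last sentence is Andersson's main theorem [2, Theorems 1.1 and 3.1].

### Previous proofs

Benedetti and Guadagnini [7, Conjecture 5.1] conjectured the convergence of spectra for $n=2$ and arbitrary measured laminations.

Andersson [2] proved the simplicial case in all dimensions. He traps the leaves between barriers, rescales, and extracts a limit using the derivative estimates of Cheng–Yau [9] and Treibergs [13]. He then identifies the limit by the splitting theorem of Choi–Treibergs [10].

Belraouti proved the conjectured convergence for $n=2$ in [5], and extended the Gromov convergence to all dimensions in [6]. His results are the most general that I know: they cover non-simplicial spacetimes and all $C^2$ Cauchy time functions with convex levels. His comparison argument [5, §4] is also the simplest previous route to the theorem that I know. For CMC leaves it uses four ingredients:

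1. Treibergs' theorem [13] that entire spacelike CMC hypersurfaces are convex.
2. The fact that the leaves are the levels of a $C^2$ time function, whose gradient flow then expands lengths.
3. The analogous expansion property of the cosmological time [4].
4. Bonsante's convergence theorem for the levels of the cosmological time [8].

In the simplicial case, the last two can be checked directly from (1). The first two are still needed in that argument, because they supply the lower bound on lengths.

### What is new

The contribution of this note is the proof. All the ingredients above are replaced by one scalar inequality, the Lemma in Section 2. It is obtained by maximizing the support function of the hypersurface jointly over the point of the hypersurface and the choice of origin in the tree.

The only analytic input is the pair of textbook formulas for the Laplacians of the position vector and the unit normal. No convexity theorem, barrier, flow, elliptic regularity estimate or subsequential limit is used. The existence of the foliation serves only to give meaning to the limit $\tau\to-\infty$. I make no claim about non-simplicial spacetimes.

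Some components are borrowed. The developing map below is the construction of Mess [11] and Bonsante [8]. The equation satisfied by the support function is classical. Up to a constant factor it is the CMC lapse equation, and we use it as in the standard upper bound $n/\tau^2$ for the lapse [1, §3]. The height bound (5) is known from barrier arguments [2, 3]. The plan of controlling the slope away from the ends of a wedge comes from [2], where it is carried out using convexity.

## 2. The support function

We first write down the developing map of $V$. Orient an edge $E_W$ from $v_C$ to $v_{C'}$, and let $e\in\mathbb R^{n,1}$ be the unit normal of $W$ pointing from $C$ to $C'$. Then
$$
\langle y,e\rangle=0\ \text{ for } y\in W,\qquad
\langle y,e\rangle\le0\ \text{ for } y \text{ on the same side of } W \text{ as } C. \tag{4}
$$
Since $\mathcal T$ is a tree, there is a continuous map $\iota:\mathcal T\to\mathbb R^{n,1}$ whose derivative along each oriented edge is the corresponding vector $e$. Put
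$$
X(\rho,x,a)=\rho x+\iota(a).
$$
By (4), $X$ pulls the Minkowski metric back to (1), and sends adjacent pieces of $\widetilde V$ to opposite sides of their common face. So $X$ is the developing map.

For $\gamma\in\Gamma$, the difference $\iota(\gamma a)-\gamma\iota(a)$ has zero derivative on each edge. It is therefore a constant $t_\gamma$, and $X(\gamma p)=\gamma X(p)+t_\gamma$.

Write $S=\widetilde M_\tau$ and $H=|\tau|$. Let $N:S\to\mathbb H^n$ be the future unit normal of the immersion $X|_S$. Its shape operator $A=dN$ has trace $H$.

**Lemma.** *For all $p\in S$ and $b\in\mathcal T$,*
$$
\varphi(p,b):=\langle N(p),\,\iota(b)-X(p)\rangle\ \le\ \varepsilon .
$$

*Proof.* We first show that $\varphi$ attains its supremum. Since $\varphi(\gamma p,\gamma b)=\varphi(p,b)$ and $S/\Gamma$ is compact, we may restrict $p$ to a compact set $D\subset S$. If $N(p)$ lies in the chamber $C$, then by (4) the function $b\mapsto\langle N(p),\iota(b)\rangle$ is nonincreasing along every edge directed away from $v_C$. Hence $\varphi(p,b)\le\varphi(p,v_C)$. The compact set $N(D)$ meets only finitely many chambers, so we may restrict $b$ to finitely many vertices. Thus $\varphi$ has a global maximum, at $(p_0,b_0)$ say.

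Let $f=\varphi(\cdot,b_0)$, a smooth function on $S$. The Gauss formula gives $\Delta X=HN$. The Codazzi equation gives $\Delta N=|A|^2N+\nabla H=|A|^2N$. Since $\langle N,N\rangle=-1$,
$$
\Delta f=\langle\Delta N,\iota(b_0)-X\rangle-2\operatorname{tr}A-\langle N,\Delta X\rangle
=|A|^2f-H .
$$
At $p_0$ we have $\Delta f\le0$. As $|A|^2\ge H^2/n$, it follows that
$$
f(p_0)\le H/|A|^2\le n/H=\varepsilon. \qquad\blacksquare
$$

We draw two consequences at a point $p=(\rho,x,a)\in S$.

**Height.** Take $b=a$. Since $N$ and $x$ are future unit timelike vectors, $-\langle N,x\rangle\ge1$. Therefore
$$
0<\rho\le-\rho\langle N,x\rangle=\varphi(p,a)\le\varepsilon. \tag{5}
$$

**Slope.** Suppose that $a$ lies in the interior of an edge with direction $e$ and arclength coordinate $r\in[0,\ell]$. Put $\mu=\min(r,\ell-r)$. By the Lemma and (5),
$$
\langle N,\iota(b)-\iota(a)\rangle=\varphi(p,b)-\varphi(p,a)\le\varepsilon
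\qquad\text{for all } b\in\mathcal T.
$$
Taking for $b$ the two ends of the edge gives $(\ell-r)\langle N,e\rangle\le\varepsilon$ and $-r\langle N,e\rangle\le\varepsilon$. Hence $|\langle N,e\rangle|\le\varepsilon/\mu$.

On this wedge, $r=\langle X,e\rangle+\text{const}$. The gradient of $r$ on $S$ is therefore the tangential part $e+\langle N,e\rangle N$ of $e$, and
$$
|\nabla r|^2=1+\langle N,e\rangle^2\le 1+\varepsilon^2/\mu^2 . \tag{6}
$$

## 3. Proof of the Theorem

Each ray $(0,\infty)\times\{(x,a)\}$ is an inextendible timelike curve, so it meets $S$ exactly once, transversally. Thus $S$ is the graph of a continuous function on $G$ that is smooth on each piece.

**The lower bound in (2).** Let $ds$ denote arclength along a path in $S$. Over the interior of an edge, (6) gives
$$
ds\ge w(\mu)\,|dr|,\qquad\text{where}\quad
w(\mu)=\frac{\mu}{\sqrt{\mu^2+\varepsilon^2}},\qquad
\int_0^\infty\bigl(1-w(\mu)\bigr)\,d\mu=\varepsilon .
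$$
Each half of the edge contributes at most $\varepsilon$ to $\int(1-w)\,dr$. So an arc of $S$ whose projection crosses a subinterval $J$ of an edge has length at least
$$
\int_J w\,dr\ \ge\ |J|-2\varepsilon .
$$

The vertices of $\mathcal T$ cut the segment $[a,a']$ into at most $d_{\mathcal T}(a,a')/\ell_*+2$ such intervals $J$. Since $\mathcal T$ is a tree, every path in $S$ from $p$ to $p'$ has, for each $J$, an open subarc that lies over the interior of $J$ and crosses it. These subarcs are disjoint. Adding their lengths gives
$$
d_\tau(p,p')\ \ge\ d_{\mathcal T}(a,a')-2\varepsilon\bigl(d_{\mathcal T}(a,a')/\ell_*+2\bigr).
$$

**The upper bound in (2).** There is a path in $G$ from $(x,a)$ to $(x',a')$ whose two components have lengths $d_{\mathbb H}(x,x')$ and $d_{\mathcal T}(a,a')$. We construct it in two cases.

- If the geodesic segment $[x,x']$ lies in a wall $W$, then $a,a'\in E_W$. Move first in $W$ and then in $E_W$.
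- Otherwise $[x,x']$ meets each wall at most once. Follow the segment, pausing at each wall $W$ to run along $E_W$ (starting from $a$ if $x\in W$, and stopping at $a'$ if $x'\in W$). No edge is used twice, so the second component traces $[a,a']$.

Lift this path to the graph $S$. By (1) and (5), $ds\le\varepsilon|dx|+|da|$ along the lift. Integrating gives the bound.

**The bounds (3).** The lower bound is trivial if $2\varepsilon>\ell_*$. Otherwise it follows from (2) by setting $p'=\gamma p$ and taking the infimum over $p$.

For the upper bound, let $L\subset\mathbb H^n$ be the axis of $\gamma$, and put
$$
\mathcal T_L=\{a\in\mathcal T:(x,a)\in G\text{ for some }x\in L\}.
$$
This set is $\gamma$-invariant. It is a union of vertices and closed edges, and the paths just constructed show that it is connected. So it is a subtree. The nearest-point projection onto $\mathcal T_L$ commutes with $\gamma$ and does not increase distances. Hence
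$$
s_{\mathcal T}(\gamma)=\inf_{a\in\mathcal T_L}d_{\mathcal T}(a,\gamma a).
$$
Given $a\in\mathcal T_L$, choose $x\in L$ with $(x,a)\in G$, and let $p\in S$ lie over $(x,a)$. By (2),
$$
\ell_{M_\tau}(\gamma)\le d_\tau(p,\gamma p)\le d_{\mathcal T}(a,\gamma a)+\varepsilon\,\ell_M(\gamma).
$$
Taking the infimum over $a\in\mathcal T_L$ proves (3).

**The limits.** As $\tau\to-\infty$ we have $\varepsilon\to0$, so (3) gives $\ell_{M_\tau}(\gamma)\to s_{\mathcal T}(\gamma)$ for every $\gamma\neq 1$.

Given finitely many points $a_i\in\mathcal T$, choose $x_i$ with $(x_i,a_i)\in G$, and let $p_i(\tau)\in\widetilde M_\tau$ lie over $(x_i,a_i)$. By (2),
$$
d_\tau\bigl(p_i(\tau),\gamma p_j(\tau)\bigr)\longrightarrow d_{\mathcal T}(a_i,\gamma a_j)
\qquad\text{for all } i,j \text{ and all }\gamma\in\Gamma .
$$
This is convergence in the equivariant Gromov topology [12]. $\blacksquare$
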